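\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\Tad}{\mathbf T_{\mathrm{ad}}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

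\title{Lanczos transforms of the full symmetric Toda system for all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chernyakov, Sharygin and Talalaev showed that the Lanczos algorithm carries the full symmetric Toda flow to the open Toda chain, and asked about other root systems. For every split simple real Lie algebra we construct an explicit retraction of the generic locus onto the Jacobi elements which commutes with the whole Toda hierarchy. It is the Lanczos map in type $A$, and it is a Poisson map in all classical types. We then determine when such a reduction can be made without eigenvalues. An isospectral rational map to the open chain that multiplies time by $n$ exists if and only if $2n$ is divisible by the least common multiple of the coefficients of the highest root. So a rational Lanczos map exists exactly in the classical types, and it can have real off-diagonal entries on the whole generic locus only in type $A$. In the five exceptional types no Lanczos map can be written with arithmetic operations and square roots.
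\end{abstract}

\tableofcontents

\section{Introduction}
The full symmetric Toda system of a split simple real Lie algebra $\fg=\fk\oplus\fp$ is the Lax equation
\begin{equation}\label{eq:Toda}
\dot L=[L,M(L)],\qquad L\in\fp,
\end{equation}
where $M$ projects $\fg$ onto $\fk$ along a Borel subalgebra. For $\fg=\mathfrak{sl}_d(\R)$ the space $\fp$ consists of traceless symmetric matrices and $M(A)=A_--A_-^T$; our signs are those of \cite{CST}. The equation preserves the set $\cJ$ of Jacobi elements, which involve only the Cartan subalgebra and the simple roots. On this set it is the open Toda chain of the root system, solved by Moser \cite{Moser} in type $A$ and by Kostant \cite{K79} in general.

Much is known about the full system. It is solved by QR-factorisation \cite{Symes}, it is Liouville integrable on generic leaves in type $A$ \cite{DLNT}, and it is governed by a torus action on the flag manifold \cite{DP,CSST}. Mart\'inez Torres and Tomei \cite{MT,MT2} constructed charts in which it is linear. Deift, Li, Nanda and Tomei \cite[Section 7]{DLNT} mapped the flow on $d\times d$ matrices to a family of tridiagonal flows, and Bloch and Karp \cite{BK} derived this from Pl\"ucker coordinates and Moser's inverse spectral map. All the target chains in their construction are of type $A$.

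Recently Chernyakov, Sharygin and Talalaev \cite{CST} used an action of the stochastic group to show that the Lanczos map with initial vector $e_d$ intertwines \eqref{eq:Toda} with the open chain of the same size. They also recovered the full trajectory from the tridiagonal one, and asked whether their constructions adapt to other root systems. If the eigenvalues of $L$ have been found and ordered, some intertwining map is easily obtained from linearising coordinates. The point of the Lanczos map is that it needs no eigenvalues: the diagonal entries of its output, and the squares of the off-diagonal ones, are rational functions of $L$. The question therefore has two parts. One has to find the map, and to decide whether it can be computed in this way.

In this paper we settle both parts. The answer depends on two integers. Write the highest root as $\alpha_{\max}=\sum m_i\alpha_i$ and put
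\begin{equation}\label{eq:mnu}
m=\operatorname{lcm}(m_1,\dots,m_\ell),\qquad \nu=m/\gcd(m,2).
\end{equation}
Thus $\nu=1$ in the classical types, and $\nu=3,6,3,6,30$ for $G_2,F_4,E_6,E_7,E_8$. After the preliminaries of Section~\ref{sec:prelim}, we construct in Section~\ref{sec:Lan} \textit{a Lanczos map for every root system, which splits the generic part of the full Toda hierarchy into the open chain and a constant factor} (Theorem~\ref{thm:Lan}). In the classical types it is a Poisson map (Theorem~\ref{thm:Poisson}). Section~\ref{sec:rat} contains the main result, Theorem~\ref{thm:main}: \textit{an isospectral rational map to the open chain that multiplies time by $n$ exists if and only if $\nu$ divides $n$}. The same theorem restricts algebraic maps and real maps, and for $n=1$ it leaves three cases.
\begin{itemize}
\item In type $A$ there is a rational map whose generic values are real Jacobi matrices, as in \cite{CST}.
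\item In types $B$, $C$, $D$ there is a rational map, but the squared off-diagonal entries of such a map cannot stay positive on the whole generic locus.
\item In the exceptional types there is no rational map. Square roots do not help, even on a small open set and with complex values.
\end{itemize}
In Section~\ref{sec:restore} we extend the reconstruction procedure of \cite{CST} to all types and all regular initial data.

The obstruction comes from the action of the Weyl group on divisors. The use of permutation modules of divisors to study torsors under tori goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS}; for other rationality questions about the generic tori of simple groups see \cite{CKPR}. We combine this method with the subsystems of Borel and de Siebenthal \cite{BdS}.

\section{Basic constructions and preliminaries}\label{sec:prelim}
The facts in this section are classical. We give short proofs where we need to follow the action of the Weyl group.

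\subsection{The flow on the compact group}
Let $e_i,f_i,h_i$, $1\le i\le\ell$, be Chevalley generators of $\fg$. The $h_i$ span the Cartan subalgebra $\fa$, and together with the $e_i$ they generate the Borel subalgebra $\fb$. Transposition is the anti-automorphism with $e_i^T=f_i$ and $h_i^T=h_i$. Its $+1$ and $-1$ eigenspaces are $\fp$ and $\fk$. We write $\Sigma$ for the root system, $Q\subset P$ for the root and weight lattices, $W$ for the Weyl group and $\fa^+$ for the open dominant chamber. Two elements are \textit{isospectral} if all invariant polynomials agree on them.

Let $\bG$ be the simply connected complex group of $\fg_\C$, with the usual subgroups $\bB=\bT\bN$ and $\bB_-=\bT\bN_-$. Put $\bX=\bG/\bB$, and let $\Tad=\operatorname{Hom}(Q,\C^\times)$ be the quotient of $\bT$ by the centre of $\bG$. We write $gxg^{-1}$ for the adjoint action. The group $G$ of real points is connected and has the Iwasawa decomposition $G=KAN$. We denote the $K$-factor of $g$ by $\kappa(g)$. The complexification $\bK=\{g:g^Tg=1\}$ of $K$ is connected, and
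\[
\Gamma=\bK\cap\bB=\{t\in\bT:t^2=1\}
\]
lies in $K$. The normaliser $\widetilde W$ of $\fa$ in $K$ satisfies $\widetilde W/\Gamma=W$. The symbol $\dot w$ denotes any lift of $w$ to $\widetilde W$, and $w_0$ is the longest element.

Every $L\in\fp$ can be written as $L=k^{-1}\Lambda k$ with $k\in K$ and $\Lambda\in\fa$. For regular $L$ the pair is unique up to
\begin{equation}\label{eq:Waction}
(k,\Lambda)\mapsto(\dot wk,w\Lambda).
\end{equation}
The same holds for generic complex $L$ with $k\in\bK$. Hence $\C(\bK\times\fa_\C)$ is a Galois extension of $\C(\fp)$ with group $\widetilde W$.

The formula $\Phi_H(k)=\kappa(e^Hk)$ defines an action of $\fa$ on $K$. It commutes with left multiplication by $\Gamma$, so taking $\Lambda\in\fa^+$ we obtain an action on the regular part of $\fp$. This is the \textit{Toda hierarchy}. If $e^{t\Lambda}k=k(t)R(t)$ with $k(t)\in K$ and $R(t)\in AN$, differentiation gives $\dot k=kM(L)$. Hence $\Phi_{t\Lambda}$ is the flow of \eqref{eq:Toda}, and
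\begin{equation}\label{eq:QR}
L(t)=R(t)L(0)R(t)^{-1},\qquad R(t)^TR(t)=e^{2tL(0)}.
\end{equation}
The flag $k\bB\in\bX$ moves by left multiplication by $e^{t\Lambda}$.

For a dominant weight $\lambda$, give the irreducible real module $V_\lambda$ a scalar product for which $x^T$ is adjoint to $x$. Choose unit vectors $v_\mu$ of the extremal weights $\mu\in W\lambda$. The generalised Pl\"ucker coordinates \cite{GS} are $\Delta_\mu(g)=(v_\mu,gv_\lambda)$. For $t\in\bT$ and $b\in\bB$ they satisfy
\begin{equation}\label{eq:Delta}
\Delta_\mu(tgb)=t^\mu b^\lambda\Delta_\mu(g),\qquad
\Delta_\mu(\dot wg)=\pm\Delta_{w^{-1}\mu}(g),
\end{equation}
with signs independent of $g$.

\subsection{Jacobi elements}
The set $\cJ$ consists of the elements $h+\sum b_i(e_i+f_i)$ with $h\in\fa$ and all $b_i>0$. In the Flaschka variables $h$ and $c_i=b_i^2$, equation \eqref{eq:Toda} becomes the open chain
\begin{equation}\label{eq:chain}
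\dot h=2\sum_ic_ih_i,\qquad \dot c_i=-2\alpha_i(h)c_i.
\end{equation}
We also consider \eqref{eq:chain} on $\cY=\fa_\C\times(\C^\times)^\ell$, which contains $\cJ$ as a Zariski dense subset. A point of $\cY$ is identified with $Y=h+\sum(f_i+c_ie_i)$. For a point of $\cJ$ this element is $A$-conjugate to the symmetric one. Put $f=\sum f_i$.

\begin{theorem}[Kostant; see {\cite[Section 1]{K78}}]\label{thm:slice}
Every element of $f+\fb_\C$ has a centraliser of dimension $\ell$. There is a subspace $\mathfrak s\subset\fb$ such that the conjugation map $\bN\times(f+\mathfrak s_\C)\to f+\fb_\C$ and the map $f+\mathfrak s_\C\to\fa_\C/W$ given by the invariant polynomials are isomorphisms of varieties, defined over $\R$.
\end{theorem}

Put $\cS=\fb_\C+\sum\C^\times f_i$. By the theorem, two isospectral elements of $\cS$ are conjugate by an element of $\bB$, unique modulo the centre. If both are real with positive coefficients of the $f_i$, they are conjugate by a unique element of $AN$.

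For regular $\Lambda\in\fa_\C$ there is a unique $u_\Lambda\in\bN_-$ with $u_\Lambda^{-1}\Lambda u_\Lambda=\Lambda+f$. It is found by a triangular recursion that divides only by values of roots on $\Lambda$. Let
\[
\cO_\Lambda=\{g\bB\in\bX:g^{-1}\Lambda g\in\cS\}.
\]

\begin{lemma}\label{lem:orbit}
The set $\cO_\Lambda$ is a single free $\Tad$-orbit, and $\dot w\cO_\Lambda=\cO_{w\Lambda}$. No coordinate $\Delta_\mu$ vanishes on it.
\end{lemma}
\begin{proof}
The set is $\bT$-stable and contains $u_\Lambda\bB$. If $g\bB\in\cO_\Lambda$, then $g^{-1}\Lambda g$ is $\bB$-conjugate to $\Lambda+f$. As the centraliser of $\Lambda$ is $\bT$, we get $g\in\bT u_\Lambda\bB$. If $tg=gb$, then $b$ centralises $g^{-1}\Lambda g\in\cS$, so $b$ and $t$ are central. The formula for $\dot w\cO_\Lambda$ is immediate. Finally $\Delta_\lambda=1$ on $\bN_-$, so $\Delta_\lambda$ has no zeros on any $\cO_\Lambda$. The other coordinates are reduced to this one by \eqref{eq:Delta}.
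\end{proof}

\begin{lemma}\label{lem:Jac}
The map
\[
J(\Lambda,H)=\kappa(e^Hu_\Lambda)^{-1}\Lambda\,\kappa(e^Hu_\Lambda)
\]
is an analytic diffeomorphism $\fa^+\times\fa\to\cJ$, and $\Phi_{H'}J(\Lambda,H)=J(\Lambda,H+H')$.
\end{lemma}
\begin{proof}
If $e^Hu_\Lambda=kR$, then $k^{-1}\Lambda k=R(\Lambda+f)R^{-1}$ lies both in $\fp$ and in $\fb+\sum\R_{>0}f_i$, hence in $\cJ$. Conversely, $J\in\cJ$ is regular by Theorem~\ref{thm:slice}, so $J=k^{-1}\Lambda k$ with $\Lambda\in\fa^+$. There is a unique $R\in AN$ with $J=R(\Lambda+f)R^{-1}$. Then $kRu_\Lambda^{-1}$ centralises $\Lambda$, so it equals $\epsilon e^H$ with $\epsilon\in\Gamma$. This determines $H$ analytically in terms of $J$ and gives $J=J(\Lambda,H)$. The last formula follows from the definition of $\Phi$.
\end{proof}

We now need a form of Kostant's parametrisation of the complex chain \cite[Section 2]{K79}; see also \cite{Crooks}. Let $\widetilde\cY$ be the variety of isospectral pairs $(Y,\Lambda)$ with $Y\in\cY$ and $\Lambda\in\fa_\C^{\rm reg}$. Write $Y=g^{-1}\Lambda g$. Both $Y$ and $\dot w_0^{-1}Y\dot w_0$ lie in $\cS$. By Lemma~\ref{lem:orbit} there is a unique $y=y(Y,\Lambda)\in\Tad$ with
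\begin{equation}\label{eq:y}
g\bB=y\,g\dot w_0\bB.
\end{equation}
It does not depend on $g$, and it is unchanged if $Y$ is replaced by a $\bT$-conjugate.

\begin{prop}\label{prop:y}
The map $(y,\Lambda):\widetilde\cY\to\Tad\times\fa_\C^{\rm reg}$ is an open embedding defined over $\R$. One has $y(Y,w\Lambda)=w\,y(Y,\Lambda)$, and equations \eqref{eq:chain} become
\begin{equation}\label{eq:ydot}
\dot\Lambda=0,\qquad \tfrac{d}{dt}\,y^\beta=2\beta(\Lambda)\,y^\beta\qquad(\beta\in Q).
\end{equation}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:slice} we may take $g\in u_\Lambda\bN$ depending regularly on $(Y,\Lambda)$. The number $y^{\alpha_i}$ is the quotient of the values of $\Delta_{\omega_i}/\Delta_{s_i\omega_i}$ at $g$ and at $g\dot w_0$, where $\omega_i$ is the fundamental weight. So $y$ is a morphism defined over $\R$. Replacing $g$ by $\dot wg$ gives the equivariance.

Suppose $y(Y,\Lambda)=y(Y',\Lambda)$. We can choose $g,g'$ with $g\bB=g'\bB$, and then $g\dot w_0\bB=g'\dot w_0\bB$ too. Hence $g^{-1}g'\in\bB\cap\bB_-=\bT$. Both $Y$ and $Y'$ have all coefficients of the $f_i$ equal to $1$, so $Y=Y'$. The variety $\widetilde\cY$ is an unramified covering of an open subset of $\cY$, so it is smooth of pure dimension $2\ell$. An injective morphism of smooth complex varieties of equal dimension is an open embedding. In particular $\widetilde\cY$ is irreducible.

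For $J=k^{-1}\Lambda k\in\cJ$ we have $k(t)=e^{t\Lambda}kR(t)^{-1}$. Taking the inverse transpose gives $k(t)=e^{-t\Lambda}kR(t)^T$ with $R(t)^T\in\bB_-$. So the two flags in \eqref{eq:y} are multiplied by $e^{t\Lambda}$ and $e^{-t\Lambda}$, and $y$ is multiplied by $e^{2t\Lambda}$. Such pairs $(J,\Lambda)$ are Zariski dense in $\widetilde\cY$, which proves \eqref{eq:ydot}.
\end{proof}

\section{The Lanczos map for an arbitrary root system}\label{sec:Lan}

\subsection{Spectral weights}
The usual Lanczos map preserves the eigenvalues and the squared components of the initial vector in the eigenbasis. In other types there are more such components than the open chain has angle variables. We shall combine them in a way that is symmetric under $W$.

Fix the fundamental weight $\omega=\omega_j$ given in the table, in the numbering of \cite{Bou}. Let $\xi\in\fa$ be the fundamental coweight with the same index, so that $\omega(\xi)$ is the coefficient of $\alpha_j$ in $\omega_j$. We take $\ell\ge2$ in types $B,C$ and $\ell\ge4$ in type $D$.
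\[
\begin{array}{c|ccccccc}
 &A_\ell&B_\ell,C_\ell,D_\ell&G_2&F_4&E_6&E_7&E_8\\ \hline
\omega&\omega_\ell&\omega_1&\omega_1&\omega_4&\omega_1&\omega_7&\omega_8\\
|W\omega|&\ell+1&2\ell&6&24&27&56&240\\
\omega(\xi)&\ell/(\ell+1)&1&2&2&4/3&3/2&2\\ \hline
m&1&2&6&12&6&12&60\\
\nu&1&1&3&6&3&6&30
\end{array}
\]
The stabilisers of $\omega$ and $\xi$ coincide. So for $\mu=w\omega$ we may put $\xi_\mu=w\xi$. Note that $\beta(\xi_\mu)\in\Z$ for $\beta\in Q$.

\begin{lemma}\label{lem:sum}
One has $\sum_{\mu\in W\omega}\xi_\mu=0$ and $\sum_{\mu\in W\omega}\beta(\xi_\mu)\mu=m\beta$ for all $\beta\in\fa^*$.
\end{lemma}
\begin{proof}
The first sum is $W$-invariant. The second is an operator in $\beta$ that commutes with $W$, hence a scalar. Its trace is $|W\omega|\,\omega(\xi)$, which equals $m\ell$ in every column of the table.
\end{proof}

This is the usual computation of a Dynkin index. Where no $\Delta_\mu(g)$ with $\mu\in W\omega$ vanishes, put
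\begin{equation}\label{eq:theta}
\theta(g)=\frac1m\sum_{\mu\in W\omega}\log|\Delta_\mu(g)|\;\xi_\mu\in\fa.
\end{equation}
By \eqref{eq:Delta} and Lemma~\ref{lem:sum}, $\theta(g)$ depends only on $g\bB$, and
\begin{equation}\label{eq:thetaprop}
\theta(e^Hg)=\theta(g)+H,\qquad \theta(\dot wg)=w\theta(g)\qquad(H\in\fa).
\end{equation}
If $L=k^{-1}\Lambda k$, then $\Delta_\mu(k)$ is the component of $v_\omega$ along the eigenvector $k^{-1}v_\mu$ of $L$. So $v_\omega$ plays the role of the initial vector.

\subsection{The retraction onto Jacobi elements}
Let $K^\circ$ be the part of $K$ on which $\theta$ is defined, and let $\fp^\circ$ consist of the regular elements $k^{-1}\Lambda k$ with $k\in K^\circ$. These sets are open and dense, and $\cJ\subset\fp^\circ$ by Lemma~\ref{lem:orbit}. For $L=k^{-1}\Lambda k\in\fp^\circ$ with $\Lambda\in\fa^+$ put $\theta(L)=\theta(k)$, and define
\begin{equation}\label{eq:Lan}
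\cL(L)=J\bigl(\Lambda,\ \theta(k)-\theta(u_\Lambda)\bigr).
\end{equation}

\begin{theorem}\label{thm:Lan}
Let $\fg$ be any split simple real Lie algebra.
\begin{enumerate}
\item[{\em(i)}] The element $\cL(L)$ is the only Jacobi element with the same $\Lambda$ and $\theta$ as $L$. The map $\cL:\fp^\circ\to\cJ$ is a real analytic retraction.
\item[{\em(ii)}] One has $\cL\circ\Phi_H=\Phi_H\circ\cL$ for all $H\in\fa$. Moreover, with $Z=\{k\in K^\circ:\theta(k)=0\}$, the map
\[
\fp^\circ\to\cJ\times(\Gamma\backslash Z),\qquad
L\mapsto\bigl(\cL(L),\ \Gamma\,\Phi_{-\theta(k)}(k)\bigr)
\]
is an analytic diffeomorphism. It turns the Toda hierarchy into the hierarchy of the open chain on the first factor, and the second factor stays fixed.
\item[{\em(iii)}] For $\fg=\mathfrak{sl}_d(\R)$ the set $\fp^\circ$ is the locus where $e_d$ is cyclic, and $\cL$ is the Lanczos map of \cite{CST} with the off-diagonal entries taken positive.
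\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:thetaprop}, $\theta(J(\Lambda,H))=H+\theta(u_\Lambda)$. So Lemma~\ref{lem:Jac} shows that $(\Lambda,\theta)$ are global analytic coordinates on $\cJ$, and (i) follows.

Both on $\fp^\circ$ and on $\cJ$ the map $\Phi_H$ fixes $\Lambda$ and adds $H$ to $\theta$. Hence it commutes with $\cL$. The same property shows that $\theta$ is a submersion and that $(H,k)\mapsto\Phi_H(k)$ is a $\Gamma$-equivariant diffeomorphism $\fa\times Z\to K^\circ$. Therefore
\[
\fp^\circ\cong\fa^+\times(\Gamma\backslash K^\circ)\cong\fa^+\times\fa\times(\Gamma\backslash Z)\cong\cJ\times(\Gamma\backslash Z),
\]
which proves (ii).

In type $A$ the module $V_\omega$ is dual to $\R^d$. Write $L=\Psi\Lambda\Psi^T$, so that $k=\Psi^T$. Up to sign, the $\Delta_\mu(k)$ are the entries $\psi_{di}$ of the bottom row of $\Psi$. The spectrum is simple and all these entries are nonzero exactly when $e_d$ is cyclic. The Lanczos map conjugates $L$ by an orthogonal matrix fixing $e_d$. It therefore preserves $\Lambda$ and the $|\psi_{di}|$, hence also $\theta$, and (iii) follows from (i).
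\end{proof}

By the second identity in \eqref{eq:thetaprop}, the characterisation in (i) gives the same map whichever chamber is used for $\Lambda$.

\subsection{Poisson brackets}
The Killing form $(\cdot,\cdot)$ identifies $\fp$ with $\fb^*$. For functions $F,F'$ with gradients $U,U'\in\fp$ the Lie--Poisson bracket is
\[
\{F,F'\}(L)=\bigl(L,[U-M(U),U'-M(U')]\bigr).
\]
The set $\cJ$ is a symplectic leaf \cite{K79}. In type $A$ the next statement is closely related to the known brackets of the Weyl function \cite{FG}.

\begin{theorem}\label{thm:Poisson}
In types $A$, $B$, $C$ and $D$ the map $\cL$ is a Poisson map.
\end{theorem}
\begin{proof}
It suffices to show that the brackets on $\fp^\circ$ of the components of $\Lambda$ and $\theta$ depend only on $\Lambda$. Indeed, the same formulas then hold on the leaf $\cJ$, where these functions are coordinates.

Since $\fk\perp\fp$, we have $\{F,F'\}=\partial_{U'}F-\partial_UF'$, where $\partial_U$ is the derivative along $[L,M(U)]$. This vector corresponds to $\dot k=kM(U)$, $\dot\Lambda=0$. As $U-M(U)\in\fb$, it moves the flag $k\bB$ by the infinitesimal left translation $kUk^{-1}$.

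Put $\theta_\beta=\beta(\theta)$ and $x=kv_\omega$, with coordinates $x_\mu=\Delta_\mu(k)$. The derivative of $\theta_\beta$ under left translation by $X\in\fg$ is
\[
X\theta_\beta=\frac1m\sum_{\mu\in W\omega}\beta(\xi_\mu)\frac{(Xx)_\mu}{x_\mu}.
\]
The gradient of $\gamma(\Lambda)$ is $k^{-1}H_\gamma k$, where $H_\gamma\in\fa$ is dual to $\gamma$. Hence the components of $\Lambda$ commute, and $\{\theta_\beta,\gamma(\Lambda)\}=\beta(H_\gamma)$.

Choose root vectors with $e_{-\alpha}=e_\alpha^T$ and $(e_\alpha,e_{-\alpha})=1$. The variation $\dot k=(e_\alpha-e_{-\alpha})k$ gives $\dot L=\alpha(\Lambda)k^{-1}(e_\alpha+e_{-\alpha})k$. So the gradient $U$ of $\theta_\beta$ satisfies
\[
kUk^{-1}=\sum_{\alpha>0}\frac{(e_\alpha-e_{-\alpha})\theta_\beta}{2\alpha(\Lambda)}\,(e_\alpha+e_{-\alpha}).
\]
Substituting, we find
\[
\{\theta_\beta,\theta_\gamma\}=\frac1{m^2}\sum_{\mu,\mu'}\beta(\xi_\mu)\gamma(\xi_{\mu'})C_{\mu\mu'},\qquad
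C_{\mu\mu'}=\sum_{\alpha\in\Sigma}\frac{(e_{-\alpha}x)_\mu(e_\alpha x)_{\mu'}}{\alpha(\Lambda)\,x_\mu x_{\mu'}}.
\]
Here $C_{\mu'\mu}=-C_{\mu\mu'}$ and $\xi_{-\mu}=-\xi_\mu$ whenever $-\mu\in W\omega$. So the terms with $\mu'=-\mu$ cancel in pairs.

In the classical types $V_\omega$ is the vector representation or its dual. There a nonzero sum $\mu+\mu'$ of extremal weights has no other expression as a sum of two weights. A root $\alpha$ contributes to $C_{\mu\mu'}$ only if $\mu+\alpha$ and $\mu'-\alpha$ are weights, which thus forces $\alpha=\mu'-\mu$. The numerator is then a constant multiple of $x_\mu x_{\mu'}$. Hence every remaining term depends only on $\Lambda$.
\end{proof}

\section{Reduction of the Toda flow without eigenvalues}\label{sec:rat}
Formula \eqref{eq:Lan} uses the diagonalisation of $L$. To decide whether this can be avoided, we consider all possible maps to the open chain.

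Let $n$ be a positive integer. A \textit{reduction of speed $n$} is an analytic map $F$ from a nonempty connected open subset of $\fp$ to $\cY$ with two properties: $F(L)$ is isospectral to $L$, and $dF$ takes the vector field \eqref{eq:Toda} to $n$ times the vector field \eqref{eq:chain}. We do not ask that $F$ be real, or a retraction, or invariant under $\Gamma$.

The \textit{degree} of $F$ is the degree over $\C(\fp)$ of the field generated by its coordinates $h,c_i$. A reduction of degree one is \textit{rational}. A rational reduction is \textit{positive} if it maps a dense open subset of $\fp$ into $\cJ$.

\begin{theorem}\label{thm:main}
Let $\fg$ be a split simple real Lie algebra, and let $m,\nu$ be as in \eqref{eq:mnu}.
\begin{enumerate}
\item[{\em(i)}] A rational reduction of speed $n$ exists if and only if $\nu\mid n$. In the classical types there is one of speed one that agrees with $\cL$ on the component of $\fp^\circ$ containing $\cJ$.
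\item[{\em(ii)}] If a reduction has speed $n$ and finite degree $\delta$, then $\nu\mid n\delta$.
\item[{\em(iii)}] The speed of a positive rational reduction is divisible by $m$. A positive rational reduction of speed one exists if and only if $\fg$ is of type $A$.
\end{enumerate}
\end{theorem}

We first construct the maps and then prove the divisibility statements.

\subsection{Construction of rational reductions}\label{sec:constr}
The number $2\nu/m$ is $2$ in type $A$ and $1$ otherwise. Define a rational map $\phi:\bX\dashrightarrow\Tad$ by
\[
\phi(g\bB)^\beta=\prod_{\mu\in W\omega}\Delta_\mu(g)^{(2\nu/m)\beta(\xi_\mu)},\qquad\beta\in Q.
\]
By Lemma~\ref{lem:sum} it is well defined and $\phi(tx)=t^{2\nu}\phi(x)$. By \eqref{eq:Delta}, $\phi(\dot wx)$ equals $w\phi(x)$ times a constant element of $\Tad$. We remove this constant by normalising on $\cO_\Lambda$.

Put $\sigma(g\bB)=(g^T)^{-1}\dot w_0\bB$. This map commutes with $\bK$ and satisfies $\sigma(tx)=t^{-1}\sigma(x)$. It preserves $\cO_\Lambda$, because $\dot w_0^{-1}\cS^T\dot w_0=\cS$. For $x'\in\cO_\Lambda$ define $\eta(x')\in\Tad$ by $x'=\eta(x')\sigma(x')$. Then
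\[
\eta(tx')=t^2\eta(x'),\qquad\eta(\dot wx')=w\eta(x').
\]
If $J=k^{-1}\Lambda k\in\cJ$ with $k\in K$, then $\eta(k\bB)=y(J,\Lambda)$ by \eqref{eq:y}. Now set
\begin{equation}\label{eq:psi}
\psi(x,\Lambda)=\eta(x')^\nu\,\phi(x')^{-1}\phi(x),\qquad x'\in\cO_\Lambda.
\end{equation}
The right side does not depend on $x'$, by Lemma~\ref{lem:orbit}. Taking $x'=u_\Lambda\bB$ shows that $\psi$ is rational with real coefficients. The constants cancel between $\phi(x)$ and $\phi(x')$, so
\begin{equation}\label{eq:psiprop}
\psi(tx,\Lambda)=t^{2\nu}\psi(x,\Lambda),\qquad\psi(\dot wx,w\Lambda)=w\psi(x,\Lambda).
\end{equation}

\begin{proof}[Proof of the existence statements in Theorem~\ref{thm:main}]
Let $n=r\nu$. Define $F(k,\Lambda)\in\cY$ by
\[
y\bigl(F(k,\Lambda),\Lambda\bigr)=\psi(k\bB,\Lambda)^r.
\]
The image of $\bK$ is open in $\bX$, and $\psi(\cdot,\Lambda)^r$ is dominant by \eqref{eq:psiprop}. So Proposition~\ref{prop:y} shows that $F$ is a well-defined rational map on $\bK\times\fa_\C$. The equivariance of $y$ and $\psi$ makes $F$ invariant under \eqref{eq:Waction}. It is therefore a rational function of $L$. Along the Toda flow $\psi^r$ is multiplied by $e^{2nt\Lambda}$, so $F$ has speed $n$ by \eqref{eq:ydot}.

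To compare with $\cL$, write $\cL(L)=k'^{-1}\Lambda k'$. On real flags $\log|\phi^\beta|=2\nu\beta(\theta)$. Hence $\phi(k\bB)^\beta$ and $\phi(k'\bB)^\beta$ differ by a sign. Taking $x'=k'\bB$ in \eqref{eq:psi} gives
\begin{equation}\label{eq:compare}
y(\cL(L),\Lambda)^{\nu\beta}=\pm\psi(k\bB,\Lambda)^\beta.
\end{equation}
The sign is locally constant on $\fp^\circ$, and it is $+$ on $\cJ$. For $n=\nu=1$ this gives $F=\cL$ on the component containing $\cJ$. In type $A$ each $\phi^\beta$ is the square of a real function. So $F=\cL$ on all of $\fp^\circ$, and $F$ is positive.
\end{proof}

\begin{rem}
In types $B$ and $C$ this map is given by a short algorithm. Use the vector representation, of dimension $d$, with an orthonormal weight basis in decreasing order. Jacobi elements are then tridiagonal matrices. Let $p(z)=\det(z-L)$, and let $p_{11},p_{1d}$ be the $(1,1)$ and $(1,d)$ entries of the adjugate of $z-L$. Let $q$ be the monic polynomial of degree $d-1$ with
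\[
q\equiv\mathrm{const}\cdot p_{11}\,p_{1d}^{-1}\pmod p.
\]
Then $q/p$ is the $(1,1)$ entry of $(z-F(L))^{-1}$, so its continued fraction gives $h$ and the $c_i$. For comparison, the usual Lanczos map started at $e_1$ has $q=p_{11}$.

To see this, note that the matrix of the invariant bilinear form is antidiagonal and commutes with $K$. So the first and last components of the eigenvector of weight $\mu$ have ratio $\rho_\mu=\pm\Delta_\mu/\Delta_{-\mu}$, with a sign independent of $k$; for the zero weight in type $B$ the ratio is a constant sign. Hence $\rho_\mu/\rho_{\mu'}=\pm\phi^{\mu-\mu'}$, and $F=\cL$ preserves these quotients near $\cJ$. Now $\rho_\mu$ is the value of $p_{11}/p_{1d}$ at $\mu(\Lambda)$, and $p_{1d}$ is constant for a tridiagonal matrix. This proves the formula near $\cJ$, hence identically.
\end{rem}

\subsection{The obstruction}
The next lemma says that the factor $m$ in Lemma~\ref{lem:sum} cannot be improved, whatever weights and coweights are used.

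\begin{lemma}\label{lem:lattice}
Let $S$ be a finite $W$-set. For $s\in S$ let $\lambda_s\in P$ and $n_s\in\operatorname{Hom}(Q,\Z)$ satisfy $\lambda_{ws}=w\lambda_s$ and $n_{ws}(w\beta)=n_s(\beta)$. If an integer $N$ satisfies
\[
\sum_{s\in S}n_s(\beta)\lambda_s=N\beta\qquad\text{for all }\beta\in Q,
\]
then $m\mid N$.
\end{lemma}
\begin{proof}
Fix $i$ and consider the $\ell$ roots $\alpha_{\max}$ and $\alpha_j$, $j\ne i$. They span a lattice $Q_i$ with $Q/Q_i\cong\Z/m_i\Z$. Let $W_i$ be the group generated by the reflections in these roots, and let $S'\subset S$ be a $W_i$-orbit.

We have $s_\alpha\lambda-\lambda\in\Z\alpha$ for $\lambda\in P$. So the class of $\lambda_s$ modulo $Q_i$ is constant on $S'$. The form $\sum_{s\in S'}n_s$ is $W_i$-invariant. It therefore vanishes on each of our $\ell$ independent roots, and is zero. Consequently $\sum_{s\in S'}n_s(\beta)\lambda_s\in Q_i$.

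Summing over the orbits gives $NQ\subset Q_i$. Thus $m_i\mid N$ for every $i$.
\end{proof}

Let $D$ be the derivation of $\C(\bK\times\fa_\C)$ given by $\dot k=kM(k^{-1}\Lambda k)$, $\dot\Lambda=0$. On $\C(\fp)$ it is the Toda vector field. The next lemma shows that its eigenfunctions live on the flag variety.

\begin{lemma}\label{lem:descent}
Suppose that $z\in\C(\bK\times\fa_\C)$ satisfies $Dz=\gamma(\Lambda)z$ with $\gamma\in Q$. Then $z$ is pulled back from $\bX\times\fa_\C$, and $z(tx,\Lambda)=t^\gamma z(x,\Lambda)$ for all $t\in\bT$.
\end{lemma}
\begin{proof}
We have $\fg=\fk\oplus\fb$ and $\bK\cap\bB=\Gamma$. So $k\mapsto k\bB$ is an unramified Galois covering of an open set $\bX_0\subset\bX$, with group $\Gamma$ acting on the right. The derivation $D$ lifts the generator of $(x,\Lambda)\mapsto(e^{t\Lambda}x,\Lambda)$. In particular it commutes with this action of $\Gamma$.

Suppose first that $z$ is $\Gamma$-invariant. Then $z(e^{t\Lambda}x,\Lambda)=e^{t\gamma(\Lambda)}z(x,\Lambda)$. If the numbers $\alpha_i(\Lambda)$ are linearly independent over $\mathbb Q$, the subgroup $\{e^{t\Lambda}\}$ is Zariski dense in $\bT$. Such $\Lambda$ are Zariski dense in $\fa_\C$, and the claim follows.

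In general decompose $z=\sum z_\chi$ by the characters of $\Gamma$. Each component satisfies the same equation. Let $z_\chi\ne0$. The function $z_\chi^2$ is $\Gamma$-invariant, so by the first step all components of its divisor on $\bX\times\fa_\C$ are $\bT$-stable.

This function has a square root on an unramified covering of $\bX_0\times\fa_\C$. A component of odd multiplicity must therefore be of the form $E\times\fa_\C$, with $E$ closed, $\bT$-stable and disjoint from $\bX_0$. By Borel's fixed point theorem $E$ contains a point $\dot w\bB$. This point lies in $\bX_0$, since $\dot w\in K$, and we have a contradiction.

So all multiplicities are even. The Picard group of $\bX\times\fa_\C$ has no torsion and its invertible regular functions are constant. Hence $z_\chi^2$ is a square in $\C(\bX\times\fa_\C)$. Thus $z_\chi$ is itself $\Gamma$-invariant, and the first step applies to $z$.
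\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Omega$ be an algebraic closure of $\C(\fp)$ containing $\C(\bK\times\fa_\C)$. The field generated by $F$ has $\delta$ embeddings into $\Omega$ over $\C(\fp)$. They give points $F_1,\dots,F_\delta\in\cY(\Omega)$. A derivation extends uniquely to an algebraic extension in characteristic zero. So $D$ extends to $\Omega$, and the embeddings respect the Toda derivation. Each $F_j$ is therefore isospectral to $\Lambda$, and $DF_j$ is $n$ times the field \eqref{eq:chain} at $F_j$. Put
\[
z=\prod_{j=1}^\delta y(F_j,\Lambda)\in\Tad(\Omega).
\]
An automorphism of $\Omega$ over $\C(\fp)$ permutes the $F_j$ and acts on $(k,\Lambda)$ by some $\dot w\in\widetilde W$. By Proposition~\ref{prop:y} it sends $z$ to $wz$. Hence $z$ is a rational function of $(k,\Lambda)$, and
\begin{equation}\label{eq:z}
z(\dot wk,w\Lambda)=wz(k,\Lambda),\qquad Dz^\beta=2n\delta\,\beta(\Lambda)z^\beta.
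\end{equation}
By Lemma~\ref{lem:descent}, each $z^\beta$ is a rational function on $\bX\times\fa_\C$ of $\bT$-weight $2n\delta\beta$. Pull it back to $\bG\times\fa_\C$. Since $\bG$ is semisimple and simply connected, the ring $\C[\bG\times\fa_\C]$ is factorial and its units are constant. We obtain
\begin{equation}\label{eq:factor}
z^\beta=\mathrm{const}\cdot\prod_{p\in S}p^{\,n_p(\beta)}.
\end{equation}
Here $S$ is the set of irreducible elements, up to scalars, that occur for some $\beta$. It is finite because $Q$ is finitely generated, and each $n_p$ is additive in $\beta$.

The connected group $\bT$ fixes every $p\in S$ up to a scalar. So $p(tg,\Lambda)=t^{\lambda_p}p(g,\Lambda)$ for some $\lambda_p\in P$. The group $\widetilde W$ acts on functions by $(\dot wp)(g,\Lambda)=p(\dot w^{-1}g,w^{-1}\Lambda)$. By \eqref{eq:z} it sends $z^\beta$ to $z^{w\beta}$, so it permutes $S$. This action factors through $W$, as $\Gamma\subset\bT$, and we have $\lambda_{wp}=w\lambda_p$ and $n_{wp}(w\beta)=n_p(\beta)$. Comparing weights in \eqref{eq:factor} gives
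\begin{equation}\label{eq:weights}
\sum_{p\in S}n_p(\beta)\lambda_p=2n\delta\,\beta.
\end{equation}
By Lemma~\ref{lem:lattice}, $m\mid2n\delta$, that is, $\nu\mid n\delta$.
\end{proof}

The case $\delta=1$, together with Section~\ref{sec:constr}, proves part (i).

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We keep the notation, with $\delta=1$. A positive reduction has real coefficients, and so has $z$. In \eqref{eq:factor} replace each pair of complex conjugate factors by its product, and scale the other factors to be real. The equivariance and \eqref{eq:weights} remain valid.

The function $y^\beta(J,\Lambda)$, with $\Lambda\in\fa^+$, is real and has no zeros on the connected set $\cJ$. Since $F$ is positive and $z(g,\Lambda)=z(\kappa(g),\Lambda)$, the function $z^\beta$ has constant sign on a dense open subset of $G\times\fa^+$.

Suppose that $\lambda_p\notin2P$. Then $\epsilon^{\lambda_p}=-1$ for some $\epsilon\in\Gamma$, so $p$ takes both signs on the connected manifold $G\times\fa^+$. The points where $p$ vanishes together with $dp$, or with another factor, form a semialgebraic set of codimension at least two. Such a set cannot disconnect the manifold. Hence $p$ changes sign at a simple zero where no other factor vanishes. It follows that $n_p(\beta)$ is even for all $\beta$.

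Now replace the pair $(n_p,\lambda_p)$ by $(n_p,\lambda_p/2)$ if $\lambda_p\in2P$, and by $(n_p/2,\lambda_p)$ otherwise. By \eqref{eq:weights} the new pairs satisfy Lemma~\ref{lem:lattice} with $N=n$. So $m\mid n$. Finally $m=1$ only in type $A$, where a positive reduction was constructed in Section~\ref{sec:constr}.
\end{proof}

\begin{cor}\label{cor:roots}
Let $q$ be a prime divisor of $\nu$. No reduction of speed one, on any open set, can be obtained from the entries of $L$ and complex constants by finitely many arithmetic operations and extractions of roots of order prime to $q$. In particular, square roots do not suffice in any exceptional type. For $E_8$, square and cube roots together do not suffice.
\end{cor}
\begin{proof}
Our fields contain all roots of unity, so adjoining an $r$-th root gives an extension of degree dividing $r$. The degree of such a reduction would be prime to $q$, contrary to Theorem~\ref{thm:main}(ii).
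\end{proof}

Gram--Schmidt orthogonalisation, Householder reflections, Givens rotations and Cholesky factorisation use only arithmetic and square roots. So in the exceptional types no fixed finite combination of them, in any representation, gives a Lanczos map.

\begin{rem}
For $G_2$ and $F_4$, square and cube roots do suffice. By \eqref{eq:compare}, $\cL$ is locally rational in $k$, $\Lambda$ and $\nu$-th roots of the $\psi^{\alpha_i}$. In these types $\nu\mid6$, and $\widetilde W$ is solvable of order $2^a3^b$.
\end{rem}

\subsection{Solution for the full symmetric system}\label{sec:restore}
There is no obstruction to the passage back from the open chain. In \cite{CST} this passage is made with a triangular intertwiner, the Lanczos basis and a Cholesky factorisation. We follow that scheme, but replace the Lanczos basis by polynomial interpolation. This makes it work in all types and without a cyclic vector.

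We use matrices of the adjoint representation, in an orthonormal weight basis ordered so that $AN$ is upper triangular.

\begin{theorem}\label{thm:restore}
Let $L_0\in\fp$ be regular, let $J_0\in\cJ$ be isospectral to it, and let $J(t)$ be the solution of the open chain through $J_0$.
\begin{enumerate}
\item[{\em(i)}] There is a unique $R(t)\in AN$ with $J(t)R(t)=R(t)J_0$. Its entries are rational in those of $J(t)$ and $J_0$.
\item[{\em(ii)}] The linear system $q_t(J_0)=R(t)^TR(t)$ for the coefficients of a polynomial $q_t$ has a solution, and $q_t(L_0)$ is positive definite.
\item[{\em(iii)}] Let $q_t(L_0)=S(t)^TS(t)$ be the Cholesky factorisation, with $S(t)$ upper triangular and of positive diagonal. Then $L(t)=S(t)L_0S(t)^{-1}$ is the solution of \eqref{eq:Toda} through $L_0$.
\end{enumerate}
If $L_0\in\fp^\circ$ and $J_0=\cL(L_0)$, then $\cL(L(t))=J(t)$.
\end{theorem}
\begin{proof}
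A Jacobi element is conjugated into $f+\fb$ by the element $a\in A$ with $a^{\alpha_i}=b_i$. In the adjoint representation the entries of $a$ are Laurent monomials in the $b_i$. So (i) follows from Theorem~\ref{thm:slice}.

By uniqueness, $R(t)$ is the factor in \eqref{eq:QR} for the initial value $J_0$. Hence $R(t)^TR(t)=e^{2tJ_0}$, which is a polynomial in $J_0$. Since $L_0$ is conjugate to $J_0$, every solution $q_t$ satisfies $q_t(L_0)=e^{2tL_0}$. This proves (ii).

By uniqueness of the Cholesky factorisation, $S(t)$ is the factor in \eqref{eq:QR} for $L_0$, which gives (iii). The last assertion is Theorem~\ref{thm:Lan}(ii).
\end{proof}

\section{Concluding remarks and further questions}
The Lanczos reduction of the full symmetric Toda flow exists for every root system as an analytic map. Its other properties in type $A$ extend only in part. Rationality holds exactly in the classical types, and rationality together with positivity holds only in type $A$. The failure is measured by the coefficients of the highest root.

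Several questions are left open. Theorem~\ref{thm:main}(ii) gives a divisor of the degree of an algebraic reduction; what is the least possible degree? Is there a reduction of speed one in radicals for $E_6$, $E_7$ or $E_8$, whose Weyl groups are not solvable? Our proof of the Poisson property uses the weights of the vector representation; is there an algebraic Poisson retraction onto $\cJ$ commuting with the flow in the exceptional types? Finally, we have not found an analogue of the stochastic group outside type $A$. By Theorem~\ref{thm:Lan}(ii), any group acting on $\Gamma\backslash Z$ gives symmetries of the hierarchy that preserve the fibres of $\cL$, and it would be interesting to find a natural one.

\section*{Declaration of generative AI use}
This paper was written by an AI language model. No numerical or symbolic computation was used.

\end{document}
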